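\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Mb}{\mathbf M}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Sb}{\mathbf S}
\newcommand{\fb}{\mathbf f}
\newcommand{\hb}{\mathbf h}
\newcommand{\tb}{\mathbf t}
\newcommand{\AF}{\mathfrak A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
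\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Multiplicity estimates for weighted pseudodifferential operators with arbitrary positive measures in the critical case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study the multiplicities of the eigenvalues of operators $\AF^*\mu\AF$. Here $\mu$ is a positive measure and $\AF$ is a pseudodifferential operator in dimension $\Nb$ of the critical order $-l=-\Nb/2$. The model is the equation $\la(-\Delta)^lu=\mu u$. Its geometric versions describe all metrics in a conformal class at once, for the Laplacian on a surface, the Paneitz operator in dimension four, and the critical GJMS operator \cite{GJMS} in any even dimension.

For sufficiently regular measures the eigenvalues $\la_k$ have order $k^{-1}$. M.Z. Solomyak \cite{Sol} obtained the upper estimate for densities in $L\log L$, and it was carried over to Ahlfors regular measures in the plane in \cite{KarSh}. G. Rozenblum and E. Shargorodsky \cite{RSh} proved it in all dimensions and found the asymptotics for measures on Lipschitz surfaces; see also \cite{Roz}. The constants in these upper estimates depend on the geometry of the measure, and for general measures the estimates fail. One is therefore led to ask which restrictions on the spectrum hold for \emph{all} measures. Lower bounds for $\la_k$ in terms of the total mass are of this kind, see \cite{Kor}, \cite{GNY}, \cite{Roz}.

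In dimension two another such restriction has been known for fifty years. S.-Y. Cheng \cite{Cheng} showed that the multiplicity of the $k$-th eigenvalue of the Laplacian on a closed surface is bounded independently of the metric. G. Besson \cite{Bes} and N. Nadirashvili \cite{Nad} obtained bounds linear in $k$, in particular $2k+1$ on the sphere. Later improvements can be found in \cite{BH}, \cite{CLZ}, singular densities in \cite{Kok}, and the Steklov problem, which corresponds to $\Nb=1$, in \cite{KKP}. The classical proofs combine Courant's nodal domain theorem with the topology of curves on a surface.

Neither tool is available for $\Nb\ge3$. The critical operator then has order greater than two, it obeys no general maximum principle, and it is nonlocal if $\Nb$ is odd. Moreover, by a theorem of Y. Colin de Verdi\`ere \cite{CdV}, the multiplicity of the first nonzero eigenvalue of the Laplace--Beltrami operator in these dimensions can be made arbitrarily large by a choice of the metric. For the Laplacian there are bounds involving doubling constants \cite{LM}, and for GJMS operators the nonzero eigenvalues are generically simple \cite{Can}. We know of no bound for a critical operator with $\Nb\ge3$ that is uniform in the weight, even for the first nonzero Paneitz eigenvalue in the round conformal class of $\Sp^4$. Uniform bounds of this type are a basic tool in eigenvalue optimization on surfaces; see the discussion in \cite{Vin}.

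In this paper we show that the linear multiplicity bound holds in the critical case in every dimension. For an elliptic $\AF$ of order $-\Nb/2$, and for many non-elliptic ones, the multiplicity of $\la_k$ is at most $Ck$, with one constant $C$ for all positive measures. No regularity of the measure is required. For the conformally covariant operator of order $\Nb\ge3$ on the sphere we obtain the explicit bound $\Nb k+1$. This extends Nadirashvili's $2k+1$ and is attained for $k=1$. We do not determine the best coefficient for large $k$, and we do not treat signed measures.

Nodal sets play no part in the proofs. The general estimate comes from the logarithmic singularity of the kernel of $\AF\AF^*$. As in the Perron--Frobenius argument, we replace eigenfunctions by their modulus, but we do so in many places simultaneously. To find these places we apply the change of density of D.R. Lewis \cite{Lew} to the eigenspace and then decompose the resulting measure into annuli, in the spirit of \cite{Kor}, \cite{GNY}. Interactions between the pieces are removed by piecewise polynomial approximation, the method of Birman and Solomyak used in \cite{Sol}, \cite{RSh}. The explicit bound on the sphere comes from a double commutator identity, of the kind used for universal eigenvalue inequalities in \cite{HS}, which we apply to the Green function.

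\section{Setting and main results}\label{Setting}

Let $\Xc$ be a closed Riemannian manifold of dimension $\Nb\ge1$. Let $\AF$ be a scalar classical pseudodifferential operator on $\Xc$ of order $-l=-\Nb/2$, with principal symbol $a_{-l}(X,\Xi)$. Operators in a Euclidean domain with cut-offs on both sides, as in \cite{RSh}, are included: one places the domain in a large flat torus. We fix a compact set $\Mb\subset\Xc$ and suppose that
\begin{equation}\label{nondeg}
A(X):=(2\pi)^{-\Nb}\int_{S^*_X\Xc}|a_{-l}(X,\Xi)|^2\,d\Xi>0,\qquad X\in\Mb .
\end{equation}
If $\AF$ is elliptic, one can take $\Mb=\Xc$.

Let $\mu$ be a finite positive Borel measure on $\Mb$. Our only assumption is that the form
\begin{equation}\label{form}
\int_\Mb|(\AF u)(X)|^2\,d\mu(X),\qquad u\in C^\infty(\Xc),
\end{equation}
is bounded in $L_2(\Xc)$. It then defines a self-adjoint operator $\Tb(\mu,\AF)$. For a self-adjoint operator $\Tb$ we write $n_+(\la,\Tb)$ for the dimension of its spectral subspace corresponding to $(\la,\infty)$, and we set $m(\la,\Tb)=\dim\ker(\Tb-\la)$.

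The first main result bounds the jumps of the counting function by the function itself.

\begin{thm}\label{ThMain}
Under condition \eqref{nondeg}, there is a constant $C=C(\AF,\Mb)$ such that
\begin{equation}\label{main}
m(\la,\Tb(\mu,\AF))\le C\bigl(n_+(\la,\Tb(\mu,\AF))+1\bigr)
\end{equation}
for all $\la>0$ and all $\mu$ for which the form \eqref{form} is bounded. In particular, if $\Tb(\mu,\AF)$ is compact, with positive eigenvalues $\la_1\ge\la_2\ge\dots$, then $\la_k$ has multiplicity at most $Ck$.
\end{thm}

We deduce this from a statement about integral operators, which covers clusters of close eigenvalues as well. All balls $B(Z,r)$ below are closed.

\begin{defin}\label{DefKernel}
Let $\Mb\subset\R^D$ be compact. A Borel function $\Lc(X,Y)=\overline{\Lc(Y,X)}$, defined for distinct $X,Y\in\Mb$, is a \emph{logarithmic kernel with constant} $\beta$ if the following two conditions hold. First,
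\begin{equation}\label{K1}
\bigl|\Lc(X,Y)+\log|X-Y|\bigr|\le\beta .
\end{equation}
Second, for any $X,Z\in\Mb$ and $0<r\le|X-Z|/2$ there is a polynomial $p$ of degree at most $D$ such that
\begin{equation}\label{K2}
|\Lc(X,Y)-p(Y)|\le\beta\Bigl(\frac r{|X-Z|}\Bigr)^{D+1},\qquad Y\in\Mb\cap B(Z,r).
\end{equation}
A finite positive measure $\mu$ on $\Mb$ is \emph{admissible} if it has no atoms and the kernel $\bigl|\log|X-Y|\bigr|$ defines a bounded operator in $L_2(\mu)$.
\end{defin}

For an admissible $\mu$, the formula $(\Lb f)(X)=\int\Lc(X,Y)f(Y)\,d\mu(Y)$ defines a bounded self-adjoint operator in $L_2(\mu)$.

\begin{thm}\label{ThKernel}
Let $\Lc$ be a logarithmic kernel with constant $\beta$, let $\mu$ be admissible, and let $\la>0$, $\ve\ge0$. Let $\Ec$ be a subspace of finite dimension $m$ in the spectral subspace of $\Lb$ corresponding to $[\la-\ve,\la]$. Suppose that
\begin{equation}\label{deloc}
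\ve m\,\|f\|^2_{L_2(\mu)}\le\|f\|^2_{L_1(\mu)},\qquad f\in\Ec .
\end{equation}
Then $m\le C(D,\beta)\,(n_+(\la,\Lb)+1)$.
\end{thm}

For $\ve=0$ condition \eqref{deloc} is void, and we obtain a bound for $m(\la,\Lb)$. For $\ve>0$ the theorem says that a larger cluster of eigenvalues can occur only if some combination of the eigenfunctions is strongly concentrated.

Such clusters do occur. Take the uniform probability measures on $m$ balls of radius $r$ with fixed distinct centres, and divide their sum by $\log(1/r)$. As $r\to0$, the first $m$ eigenvalues of $\Lb$ tend to $1$ and the others tend to $0$. So \eqref{main} cannot be deduced from two-sided estimates of the eigenvalues.

The linear order in Theorem \ref{ThKernel} is sharp. Let $\mu$ be the arc length on the unit circle, and let $\Lc=\sum_{j\in\mathbb Z}s(j)e^{ij(\vartheta-\vartheta')}$. Choose $s$ smooth, even, non-increasing on $[0,\infty)$ and constant on $[1,3/2]$, with $s(2\xi)=s(\xi)/2$ for $\xi\ge1$ and $2\int_1^2s=\log2$. Then $\Lc$ is a logarithmic kernel, by the symbol estimates used in Lemma \ref{LemKernel} below. For an integer $\nu\ge1$ and $\la=2\pi s(2^\nu)$ we have $m(\la,\Lb)>2^\nu$ and $n_+(\la,\Lb)<2^{\nu+1}$.

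We now turn to the corresponding differential problems. Let $\Pc$ be a scalar self-adjoint classical operator of order $\Nb$ on $\Xc$ with positive principal symbol. For a positive measure $\mu$ with bounded restriction operator $H^l(\Xc)\to L_2(\mu)$, consider
\[
\hb_\mu[u]=(\Pc u,u)-\int|u|^2\,d\mu,\qquad u\in H^l(\Xc).
\]
Let $\ind\hb_\mu$ be the maximal dimension of a subspace on which this form is negative definite, and let $\nul\hb_\mu$ be the dimension of the space of solutions of $\Pc u=\mu u$.

\begin{cor}\label{CorNul}
One has $\nul\hb_\mu\le C(\Pc)(\ind\hb_\mu+1)$ for all such $\mu$.
\end{cor}

For even $\Nb$ the critical GJMS operator $\Pc_g$ is self-adjoint, has principal part $(-\Delta_g)^{\Nb/2}$, and satisfies $\Pc_{e^{2\omega}g}=e^{-\Nb\omega}\Pc_g$. For $\Nb=4$ it is the Paneitz operator.

\begin{cor}\label{CorGJMS}
Let $[g]$ be a conformal class on a closed manifold of even dimension. For every metric in $[g]$, the $k$-th eigenvalue of the critical GJMS operator has multiplicity at most $C([g])(k+1)$.
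\end{cor}

The second main result concerns the sphere $\Sp^{\Nb}\subset\R^{\Nb+1}$. Let $\Pc_{\Nb}$ act on spherical harmonics of degree $j$ as multiplication by $j(j+1)\cdots(j+\Nb-1)$. This is the critical GJMS operator of the round metric for even $\Nb$, and its nonlocal counterpart for odd $\Nb$. Let $\mu\ne0$ be a positive measure for which the restriction operator $H^l(\Sp^{\Nb})\to L_2(\mu)$ is compact. The problem
\begin{equation}\label{sphere}
\Pc_{\Nb}u=\La\,\mu u,\qquad u\in H^l(\Sp^{\Nb}),
\end{equation}
has eigenvalues $0=\La_0<\La_1\le\La_2\le\dots$.

\begin{thm}\label{ThSphere}
Let $\Nb\ge3$. For every such $\mu$ and every $k$, the multiplicity of $\La_k$ is at most $\Nb k+1$.
\end{thm}

For the round measure, $\La_1$ has multiplicity $\Nb+1$. Thus the maximal multiplicity of $\La_1$ is exactly $\Nb+1$; for the Paneitz operator in the round conformal class it is $5$. For even $\Nb$, a conformal metric that is extremal for $\La_k$ admits a map into a sphere by $\La_k$-eigenfunctions, see \cite{PA}, \cite{Kim}. By Theorem \ref{ThSphere}, in the round conformal class the target can be taken to be $\Sp^{\Nb k}$.

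\section{Some reductions}\label{Reductions}

In this section we derive Theorem \ref{ThMain} and the two corollaries from Theorem \ref{ThKernel}. We then introduce the normalization of $\Ec$ on which the proof of Theorem \ref{ThKernel} is based.

\medskip
\textbf{Observation 1:} \emph{Normalization of the symbol.} Let $b\in C^\infty(\Xc)$ equal $A^{-1/2}$ near $\Mb$. Replacing $\AF$ by $b\AF$ and $\mu$ by $A\mu$ does not change the form \eqref{form}. So we may suppose that $A=1$ on $\Mb$.

\medskip
\textbf{Observation 2:} \emph{Passage to an integral operator.} Fix a smooth embedding $\Xc\subset\R^D$. Let $\Sb:L_2(\Xc)\to L_2(\mu)$ be the continuous extension of $u\mapsto(\AF u)|_\Mb$. Then $\Tb(\mu,\AF)=\Sb^*\Sb$. For $\la>0$, the numbers $m(\la,\cdot)$ and $n_+(\la,\cdot)$ are the same for $\Sb^*\Sb$ and $\Sb\Sb^*$. Hence Theorem \ref{ThMain} follows from Theorem \ref{ThKernel} with $\ve=0$ and the next lemma.

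\begin{lem}\label{LemKernel}
Let $A=1$ on $\Mb$. The Schwartz kernel $\Lc$ of $\AF\AF^*$ is a logarithmic kernel on $\Mb$. If the form \eqref{form} is bounded, then $\mu$ is admissible and $\Sb\Sb^*=\Lb$.
\end{lem}

\begin{proof}
For $0\le t\le1$ let $\Lc_t$ be the kernel of $\AF e^{t^2\Delta}\AF^*$, so that $\Lc_0=\Lc$. These operators form a bounded family in $\Psi^{-\Nb}_{1,0}$. For $|\Xi|\ge1$ their symbols equal $|a_{-l}|^2e^{-t^2|\Xi|^2}$ up to a bounded family of order $-\Nb-1$, and $\Lc_t\to\Lc$ off the diagonal as $t\to0$; see \cite[Ch.~XII]{Tay}.

The remainders have uniformly bounded kernels. In the Fourier integral of the leading term, make a smooth cut at $|\Xi|\sim(|X-Y|+t)^{-1}$. In the inner part, both exponentials can be replaced by $1$ with a bounded error. The outer part is bounded, by one integration by parts if $|X-Y|\ge t$ and by the Gaussian decay otherwise. Therefore, uniformly in $t$,
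\begin{equation}\label{Lt}
\Lc_t(X,Y)=-\log(|X-Y|+t)+O(1),\qquad X,Y\in\Mb .
\end{equation}
For $t=0$ this is \eqref{K1}.

Next, $|\partial_Y^\alpha\Lc(X,Y)|\le C_\alpha|X-Y|^{-|\alpha|}$ for $|\alpha|\ge1$ in local coordinates, see \cite[Ch.~VI, \S4]{Ste}. Extend $\Lc(X,\cdot)$ to a tubular neighbourhood of $\Xc$ by the nearest point projection. If $r\le c|X-Z|$ with a sufficiently small fixed $c>0$, Taylor's formula at $Z$ gives \eqref{K2}. If $c|X-Z|<r\le|X-Z|/2$, then \eqref{K2} holds with the constant polynomial $-\log|X-Z|$, by \eqref{K1}, after increasing $\beta$.

Finally, $\Sb^*f=\AF^*(f\mu)$. Thus for $t>0$ and $f,g\in L_2(\mu)$,
\[
(e^{t^2\Delta}\Sb^*f,\Sb^*g)=\iint\Lc_t(X,Y)f(Y)\overline{g(X)}\,d\mu(X)\,d\mu(Y).
\]
Take $f=g\ge0$ and let $t\to0$. By \eqref{Lt} and monotone convergence,
\[
\iint\bigl|\log|X-Y|\bigr|f(X)f(Y)\,d\mu\,d\mu\le C(\mu)\|f\|^2_{L_2(\mu)} .
\]
This excludes atoms and proves admissibility. Dominated convergence now gives $(\Sb^*f,\Sb^*g)=(\Lb f,g)$ for all $f,g$.
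\end{proof}

\textbf{Observation 3:} \emph{Finite rank terms.} Let $Q$ be the spectral projection of $\Pc$ corresponding to $(-\infty,0]$. It is smoothing and has finite rank. Choose $c>0$ with $\Pc+cQ>0$. Then $\AF=(\Pc+cQ)^{-1/2}$ is a classical elliptic operator of order $-l$, see \cite{See}.

The form $\hb'[u]=\hb_\mu[u]+c\|Qu\|^2$ satisfies $\hb'[\AF v]=\|v\|^2-(\Tb v,v)$, where $\Tb=\Tb(\mu,\AF)$. Since $\hb'\ge\hb_\mu$, we have $n_+(1,\Tb)\le\ind\hb_\mu$. A null vector of $\hb_\mu$ annihilated by $Q$ is a null vector of $\hb'$, so $\nul\hb_\mu\le m(1,\Tb)+\operatorname{rank}Q$. Thus Corollary \ref{CorNul} follows from Theorem \ref{ThMain}.

For a positive eigenvalue $\La$ of $\Pc_{e^{2\omega}g}$, Corollary \ref{CorGJMS} is the case $\Pc=\Pc_g$, $d\mu=\La e^{\Nb\omega}dv_g$. The total multiplicity of the non-positive eigenvalues equals $\operatorname{rank}Q$ for every $\omega$, by the variational principle.

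\medskip
The last reduction is a special case of the lemma of Lewis \cite{Lew}. We include its short proof.

\begin{lem}\label{LemLewis}
Let $\Ec\subset L_1(\mu)$ have finite dimension $m\ge1$. There exist a basis $f_1,\dots,f_m$ of $\Ec$, a positive measure $\rho\ll\mu$, and functions $e_1,\dots,e_m$ orthonormal in $L_2(\rho)$ such that
\begin{equation}\label{Lewis}
f_i\,d\mu=e_i\,d\rho,\qquad\sum_{i=1}^m|e_i|^2=1\quad\rho\text{-a.e.}
\end{equation}
In particular, $\rho(\Mb)=m$ and $\|f_i\|_{L_1(\mu)}\le m^{1/2}$.
\end{lem}

\begin{proof}
Write some basis as a vector function $\fb^0$. The expression $\int|G\fb^0|\,d\mu$ is a norm on complex $m\times m$ matrices $G$, so it attains its minimum on the set $|\det G|=1$. Let $\fb=G\fb^0$ correspond to a minimizer. For a Hermitian matrix $H$ with zero trace, differentiate $\int|e^{tH}\fb|\,d\mu$ at $t=0$. This gives
\[
\int_{\fb\ne0}\langle H\fb,\fb\rangle\,|\fb|^{-1}\,d\mu=0 .
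\]
Hence the matrix with entries $\int_{\fb\ne0}f_i\overline{f_j}\,|\fb|^{-1}d\mu$ is a positive multiple of the identity. Multiply $\fb$ by a constant to make it the identity, and set $d\rho=|\fb|\,d\mu$, $e_i=f_i/|\fb|$.
\end{proof}

A unitary change of the basis preserves these properties, with the same $\rho$.

\section{Geometry considerations}\label{Geometry}

In this section and the next, $\Lc$ is a logarithmic kernel on $\Mb\subset\R^D$, and `polynomial' means a polynomial of degree at most $D$. The letter $C$ denotes constants depending \emph{only} on $D$ and $\beta$.

We are going to cut measures along spheres, and we must avoid spheres near which the measure concentrates. Set
\[
\theta_{Z,R}(X)=1+\log\frac{|X-Z|}{|X-Z|-R},\qquad|X-Z|>R .
\]
By \eqref{K1} and the triangle inequality,
\begin{equation}\label{across}
\bigl|\Lc(X,Y)+\log|X-Z|\bigr|\le\beta+\theta_{Z,R}(X)\qquad\text{if }|Y-Z|\le R<|X-Z| .
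\end{equation}
Note that $\theta_{Z,R}(X)\le2$ for $|X-Z|\ge2R$.

\begin{lem}\label{LemThin}
For a finite positive measure $\sigma$ on $\R^D$, a point $Z$ and $r>0$, there is $R\in[r,2r]$ such that
\begin{equation}\label{thin}
\int_{|X-Z|>R}\theta_{Z,R}^2\,d\sigma\le20\,\sigma(\R^D).
\end{equation}
\end{lem}

\begin{proof}
Fix $X$, put $t=|X-Z|$, and extend $\theta_{Z,R}(X)$ by zero for $R\ge t$. If $t\ge4r$, the mean of $\theta_{Z,R}(X)^2$ over $R\in[r,2r]$ is at most $4$. If $t<4r$, it is at most $\frac tr\int_0^1(1-\log s)^2ds\le20$. Now integrate in $X$.
\end{proof}

The next lemma finds several widely separated concentric annuli, each carrying a fixed share of a given mass. The annuli themselves may be very wide.

\begin{lem}\label{LemRings}
For an integer $L\ge1$ and $q\ge2$ there is $\delta=\delta(D,L,q)>0$ with the following property. Let $\sigma$ be a finite positive measure without atoms, and let $F\subset B(Z,r)$ be a Borel set with $\sigma(F)>0$. Then there are $O\in F$ and radii $0<a_1<b_1<\dots<a_L<b_L\le4r$ such that $a_{s+1}\ge qb_s$,
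\[
\sigma\{X:a_s<|X-O|\le b_s\}\ge\delta\,\sigma(F),\qquad s=1,\dots,L,
\]
and all $2L$ radii satisfy \eqref{thin} with centre $O$.
\end{lem}

\begin{proof}
We construct sets $F=F_L\supset\dots\supset F_0$ of positive measure and numbers $d_s\ge\operatorname{diam}F_s$, starting with $d_L=2r$.

Given $F_s$, let $t$ be the infimum of the radii of balls containing more than half of its mass. Since there are no atoms, $t>0$. Put $d_{s-1}=t/(8q)$. Some ball of radius $2t$ contains more than half of the mass of $F_s$. It can be covered by $(Cq)^D$ balls of diameter $d_{s-1}$. One of them meets $F_s$ in a set $F_{s-1}$ with $\sigma(F_{s-1})\ge\eta\,\sigma(F_s)$, where $\eta=\frac12(Cq)^{-D}$.

Take $O\in F_0$. Then $F_s\subset B(O,d_s)$, while $B(O,4qd_{s-1})$ contains at most half of the mass of $F_s$. By Lemma \ref{LemThin}, choose
\[
a_s\in[2qd_{s-1},4qd_{s-1}],\qquad b_s\in[d_s,2d_s].
\]
The assertion holds with $\delta=\eta^L/2$.
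\end{proof}

We now split a measure into cells of comparable mass, in such a way that the kernel between different cells is almost polynomial.

\begin{lem}\label{LemCells}
Let $\rho$ be a finite positive measure on $\Mb$ without atoms, and let $0<M\le\rho(\Mb)$. There are $n\ge1$, a Borel partition $\Mb=S_1\cup\dots\cup S_{n+1}$ with $\rho(S_{n+1})<M$, and balls $B(Z_j,r_j)$, $j\le n$, with the following properties. Write
\[
T_j=S_{j+1}\cup\dots\cup S_{n+1},\qquad S_j^\circ=S_j\cap B(Z_j,5r_j).
\]
Then for each $j\le n$:
\begin{enumerate}
\item[\rm(i)] $\rho(S_j\cap B(Z_j,r_j))\ge M$ and $\rho(S_j)\le CM$.
\item[\rm(ii)] For $X\in T_j$, the function $\Lc(X,\cdot)$ differs on $S_j$ from a polynomial by at most $h_j(X)$, where $\int_{T_j}h_j^2\,d\rho\le CM$.
\item[\rm(iii)] For $j<i\le n$ and $X\in S_i^\circ$, the function $\Lc(X,\cdot)$ differs on $S_j^\circ$ from a polynomial by at most a number $\kappa_{ij}$, where $\sum_{i>j}\kappa_{ij}\le C$.
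\end{enumerate}
\end{lem}

\begin{proof}
We remove the densest parts of the measure first. Put $T_0=\Mb$. Suppose that $T_{j-1}$ has been defined and $\rho(T_{j-1})\ge M$. Let $t_j>0$ be the infimum of the radii of balls $B$ centred on $\Mb$ with $\rho(T_{j-1}\cap B)\ge M$. Choose such a ball $B(Z_j,r_j)$ with $r_j<2t_j$. A covering by balls of radius $r_j/2$ centred on $\Mb$ shows that
\begin{equation}\label{growth}
\rho(T_{j-1}\cap B(Z_j,sr_j))\le Cs^DM,\qquad s\ge1 .
\end{equation}
Choose $R_j\in[10r_j,20r_j]$ by Lemma \ref{LemThin}, applied with centre $Z_j$ to the restriction of $\rho$ to $T_{j-1}\cap B(Z_j,40r_j)$. Set
\[
S_j=T_{j-1}\cap B(Z_j,R_j),\qquad T_j=T_{j-1}\setminus S_j .
\]
The process stops at the first $n$ with $\rho(T_n)<M$, and we put $S_{n+1}=T_n$. Property (i) holds by construction and \eqref{growth}.

For (ii), use \eqref{across} and \eqref{K2}, respectively, to take
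\[
h_j(X)=\begin{cases}\beta+\theta_{Z_j,R_j}(X),&R_j<|X-Z_j|<2R_j,\\[2pt]
\beta\,(R_j/|X-Z_j|)^{D+1},&|X-Z_j|\ge2R_j .\end{cases}
\]
The integral bound follows from the choice of $R_j$ and from \eqref{growth}, summed over dyadic annuli.

For (iii), note that $\dist(Z_j,S_i^\circ)\ge10r_j$. By \eqref{K2} we can take
\[
\kappa_{ij}=\beta\bigl(5r_j/\dist(Z_j,S_i^\circ)\bigr)^{D+1}.
\]
The numbers $t_j$ do not decrease, so $r_i>r_j/2$ for $i>j$. Hence $\dist(S_i^\circ,S_{i'}^\circ)\ge5r_i\ge r_j$ whenever $j<i<i'\le n$. It follows that at most $Cs^D$ of the sets $S_i^\circ$, $i>j$, meet $B(Z_j,sr_j)$. Summation over dyadic values of $s$ gives $\sum_{i>j}\kappa_{ij}\le C$.
\end{proof}

\section{Estimates}\label{Estimates}

We prove Theorem \ref{ThKernel}. Put
\[
\tb[f,g]=(\Lb f,g)_{L_2(\mu)}-\la(f,g)_{L_2(\mu)},\qquad\tb[f]=\tb[f,f].
\]
By the variational principle, we need a subspace of dimension proportional to $m$ on which $\tb$ is positive definite.

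The plan is as follows. The measure $\rho$ of Lemma \ref{LemLewis} has mass $m$, so it splits into about $m/M$ cells of a large fixed mass $M$. We choose annuli in each cell and pass to those functions in $\Ec$ which have zero mean on every annulus. We then restrict the square function of this subspace to two annuli, with opposite signs. The form $\tb$ gains the logarithm of the ratio of the radii separating the annuli. This gain comes with a factor of order $M^2$, whereas cutting out the annuli costs only $O(M^{3/2})$.

\subsection{The choice of a subspace and of cells}

Let $J$ exceed the dimension of the space of polynomials by one. The parameters $q\ge2$ and $M\ge1$ will be fixed later, in this order, depending only on $D$ and $\beta$. The constants $C$ do not depend on them. We may assume that $m\ge M$, since otherwise there is nothing to prove.

Take $f_i$, $e_i$, $\rho$ from Lemma \ref{LemLewis} and apply Lemma \ref{LemCells} to $\rho$. By (i),
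\begin{equation}\label{mn}
m\le CMn .
\end{equation}
For each $j\le n$ apply Lemma \ref{LemRings} with $L=2J$, $\sigma=\rho|_{S_j}$ and $F=S_j\cap B(Z_j,r_j)$. We obtain the \emph{rings} of the cell $S_j$,
\[
U_{j,s}=\{X\in S_j:a_{j,s}<|X-O_j|\le b_{j,s}\}\subset S_j^\circ,\qquad\rho(U_{j,s})\ge\delta M .
\]
Here $\delta$ depends only on $D$ and $q$.

Let $\Ec'$ consist of those $f\in\Ec$ for which $\int_Gpf\,d\mu=0$ for all polynomials $p$ and all sets $G$ in the list
\begin{equation}\label{list}
S_j,\qquad U_{j,s},\qquad S_j\cap B(O_j,a_{j,s}),\qquad j\le n,\quad s\le2J .
\end{equation}
Its dimension $m'$ satisfies $m-m'\le Cn$. After a unitary change of the basis, $\Ec'$ is spanned by $f_1,\dots,f_{m'}$. Define
\[
\varphi=\Bigl(\sum_{i\le m'}|f_i|^2\Bigr)^{1/2},\qquad
w=\Bigl(\sum_{i\le m'}|e_i|^2\Bigr)^{1/2},\qquad
\Pi(X,Y)=\sum_{i\le m'}\overline{e_i(X)}\,e_i(Y).
\]
Then $\varphi\in L_2(\mu)$, $\varphi\,d\mu=w\,d\rho$, and
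\begin{equation}\label{Pi}
|\Pi(X,Y)|\le w(X)w(Y),\qquad\int|\Pi(X,Y)|^2\,d\rho(Y)=w(X)^2\le1 .
\end{equation}
In either variable, $\Pi$ is $\rho$-orthogonal to polynomials on each of the sets \eqref{list}.

Next we discard some of the cells. Extend $h_i$ by zero outside $T_i$, put $\kappa_{ji}=\kappa_{ij}$, and set
\[
h^2=\sum_{i\le n}h_i^2,\qquad\chi=\sum_{i\le m'}|f_i|\,|(\Lb-\la)f_i| .
\]
Since $1-w\le1-w^2$, we have $\int(1-w)\,d\rho\le m-m'\le Cn$. By Lemma \ref{LemCells}, $\int h^2d\rho\le CMn$ and $\sum_{i\ne j}\kappa_{ij}\le Cn$, the latter sum being over all pairs. By \eqref{deloc}, Lemma \ref{LemLewis} and \eqref{mn},
\[
\int\chi\,d\mu\le\ve\sum_i\|f_i\|^2_{L_2(\mu)}\le\frac1m\sum_i\|f_i\|^2_{L_1(\mu)}\le m\le CMn .
\]
By Chebyshev's inequality, with a larger $C$, each of the four inequalities
\begin{equation}\label{good}
\int_{S_j}(1-w)\,d\rho\le C,\quad\int_{S_j}h^2\,d\rho\le CM,\quad\int_{S_j}\chi\,d\mu\le CM,\quad\sum_{i:\,i\ne j}\kappa_{ij}\le C
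\end{equation}
fails for at most $n/8$ indices $j\le n$. So at least $n/2$ cells satisfy all of them. We call these cells \emph{good}.

\subsection{The cost of cutting out a ring}

\begin{lem}\label{LemCut}
If $U$ is a ring of a good cell, then
\[
\Bigl|\la\int_U\varphi^2\,d\mu-\iint_{U\times U}\Lc\,\Pi\,d\rho\,d\rho\Bigr|\le CM^{3/2}.
\]
\end{lem}

\begin{proof}
Let $U\subset S_j$ have centre $O$ and radii $a<b$. By \eqref{Lewis},
\[
\sum_{i\le m'}\int_U(\Lb f_i)\overline{f_i}\,d\mu=\int_U\int_\Mb\Lc(X,Y)\Pi(X,Y)\,d\rho(Y)\,d\rho(X).
\]
The integral converges absolutely because $\mu$ is admissible. The left-hand side differs from $\la\int_U\varphi^2d\mu$ by at most $\int_{S_j}\chi\,d\mu\le CM$.

It remains to estimate the contribution of $Y\notin U$. We split it into four parts. In each part we integrate first in a variable in which $\Pi$ is orthogonal to polynomials, and we subtract from $\Lc$ a polynomial in that variable. What remains of $\Lc$ is bounded by the function $H(X,Y)$ in the following table.
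\[
\begin{array}{l|l|l|l}
\text{position of }Y&\text{first integration}&H(X,Y)&\text{by}\\\hline
S_j\cap B(O,a)&Y\in S_j\cap B(O,a)&\beta+\theta_{O,a}(X)&\text{\eqref{across}}\\
S_j\setminus B(O,b)&X\in U&\beta+\theta_{O,b}(Y)&\text{\eqref{across}}\\
T_j&X\in U&h_j(Y)&\text{Lemma \ref{LemCells}(ii)}\\
S_i,\ i<j&Y\in S_i&h_i(X)&\text{Lemma \ref{LemCells}(ii)}
\end{array}
\]
The second and third lines use the Hermitian symmetry of $\Lc$.

Each part contributes at most $CM^2$ to $\iint H^2d\rho\,d\rho$. For the first two this follows from \eqref{thin} and $\rho(S_j)\le CM$. For the third it follows from Lemma \ref{LemCells}(ii). For the fourth, by \eqref{good},
\[
\sum_{i<j}\rho(S_i)\int_Uh_i^2\,d\rho\le CM\int_{S_j}h^2\,d\rho\le CM^2 .
\]
On the other hand, $\iint_{U\times\Mb}|\Pi|^2d\rho\,d\rho\le\rho(U)\le CM$ by \eqref{Pi}. The Cauchy--Schwarz inequality gives $\iint H|\Pi|\,d\rho\,d\rho\le CM^{3/2}$.
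\end{proof}

For a ring $U$ of a good cell, \eqref{good} gives $v_U:=\int_U\varphi\,d\mu\ge\delta M-C$. We require $M$ to be so large, depending on $\delta$, that
\begin{equation}\label{choiceM}
\delta M-C\ge\delta M/2,\qquad CM^{3/2}\le(\delta M/2)^2,
\end{equation}
where the second constant is the one in Lemma \ref{LemCut}. With $O$ the centre of $U$, put
\[
\psi_U=v_U^{-1}\varphi\,\mathbf 1_U,\qquad\tau_U=-\int\log|X-O|\,\psi_U(X)\,d\mu(X).
\]
Thus $\psi_U\mu$ is a probability measure.

\begin{lem}\label{LemOne}
Let $U$ be a ring of a good cell, with radii $a<b$. Then
\begin{equation}\label{diag}
\tb[\psi_U]\ge\max\{-\log b,\ 2\tau_U+\log a\}-C .
\end{equation}
If $U'$ is a ring of the same cell with larger radii, then
\begin{equation}\label{offdiag}
\bigl|\tb[\psi_U,\psi_{U'}]-\tau_{U'}\bigr|\le C .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{LemCut} and \eqref{choiceM},
\[
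\tb[\psi_U]\ge v_U^{-2}\operatorname{Re}\iint_{U\times U}\Lc(X,Y)\bigl(w(X)w(Y)-\Pi(X,Y)\bigr)\,d\rho\,d\rho-1 .
\]
By \eqref{K1} and \eqref{Pi}, replacing $\Lc$ by $-\log|X-Y|$ changes the right-hand side by at most $2\beta$. Hence
\begin{equation}\label{coupling}
\tb[\psi_U]\ge-\iint_{U\times U}\log|X-Y|\,d\omega-C,
\end{equation}
where
\[
d\omega=v_U^{-2}\bigl(w(X)w(Y)-\operatorname{Re}\Pi(X,Y)\bigr)\,d\rho(X)\,d\rho(Y).
\]
The measure $\omega$ is nonnegative, by \eqref{Pi}. Since $\Pi$ has zero mean on $U$ in each variable, $\omega$ is a probability measure with both marginals equal to $\psi_U\mu$. For $X,Y\in U$,
\[
|X-Y|\le2b\qquad\text{and}\qquad|X-Y|\le2a^{-1}|X-O|\,|Y-O| .
\]
Substituting these two bounds in \eqref{coupling} gives \eqref{diag}.

The sets $U$ and $U'$ are disjoint, so $\tb[\psi_U,\psi_{U'}]=(\Lb\psi_U,\psi_{U'})$. On $U'$ we have $|X-O|\ge2b$. Thus \eqref{offdiag} follows from \eqref{across} with $Z=O$, $R=b$.
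\end{proof}

\subsection{Multiplicity estimates}

\begin{proof}[Proof of Theorem \ref{ThKernel}]
Fix a good cell, and denote its rings by $U_1,\dots,U_{2J}$, omitting the index $j$. Put
\[
g_s=\psi_{U_{2s-1}}-\psi_{U_{2s}},\qquad s=1,\dots,J .
\]
Use the first bound in \eqref{diag} for the inner ring and the second for the outer ring. Together with \eqref{offdiag}, this gives
\[
\tb[g_s]\ge-\log b_{2s-1}+(2\tau_{U_{2s}}+\log a_{2s})-2\tau_{U_{2s}}-C\ge\log q-C .
\]
For $s<s'$, the four main terms supplied by \eqref{offdiag} cancel, so $|\tb[g_s,g_{s'}]|\le C$.

By the choice of $J$, there are real numbers $\gamma_s$ with $\sum|\gamma_s|=1$ such that $G_j=\sum_s\gamma_sg_s$ is $\mu$-orthogonal to all polynomials. This function vanishes outside $S_j^\circ$ and has $L_1(\mu)$-norm $2$. Since $\sum\gamma_s^2\ge1/J$,
\begin{equation}\label{Gdiag}
\tb[G_j]\ge J^{-1}\log q-C .
\end{equation}
For different good cells, the functions $G_i$, $G_j$ are carried by disjoint sets. Lemma \ref{LemCells}(iii) therefore gives $|\tb[G_i,G_j]|\le4\kappa_{ij}$. By \eqref{good},
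\begin{equation}\label{Goff}
\sum_{i\text{ good},\ i\ne j}|\tb[G_i,G_j]|\le C .
\end{equation}

The constants in \eqref{Gdiag} and \eqref{Goff} do not depend on $q$ or $M$. Fix $q$ so that $J^{-1}\log q$ exceeds their sum. This determines $\delta$, and we then fix $M$ satisfying \eqref{choiceM}. The Hermitian matrix $\tb[G_i,G_j]$ is now strictly diagonally dominant with positive diagonal, so it is positive definite. Its size is at least $n/2$. Hence $n_+(\la,\Lb)\ge n/2$, and \eqref{mn} gives $m\le2CM\,n_+(\la,\Lb)$. Together with the case $m<M$, this proves the theorem.
\end{proof}

\section{The explicit bound on the sphere}\label{Sphere}

\begin{proof}[Proof of Theorem \ref{ThSphere}]
The eigenvalue $\La_0$ is simple, so let $k\ge1$. We may work with real functions.

We first pass to an integral operator. Let $Q$ be the orthogonal projection onto constants in $L_2(\Sp^{\Nb})$. By the expansion of the logarithm in spherical harmonics (see \cite{Bec}), the operator $(\Pc_{\Nb}+Q)^{-1}$ has the kernel
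\[
-c_{\Nb}\log|X-Y|+\text{const},\qquad c_{\Nb}>0 .
\]
Apply Lemma \ref{LemKernel} to $\AF=(c_{\Nb}(\Pc_{\Nb}+Q))^{-1/2}$. It shows that $\mu$ is admissible. It also shows that, for $f\in L_2(\mu)$ with $\int f\,d\mu=0$, the solutions of $\Pc_{\Nb}u=f\mu$ have traces $c_{\Nb}\Lb f+\text{const}$, where $\Lb$ has the kernel $-\log|X-Y|$.

An eigenfunction of \eqref{sphere} with $\La\ne0$ has zero $\mu$-mean. Hence the numbers $(c_{\Nb}\La_j)^{-1}$, $j\ge1$, are the nonzero eigenvalues, with multiplicities, of the compression of $\Lb$ to functions with zero $\mu$-mean.

Put $\la=(c_{\Nb}\La_k)^{-1}$, and let $\Ec$ be the corresponding eigenspace, with a basis $f_1,\dots,f_m$. Then
\begin{equation}\label{eig}
\Lb f=\la f+\text{const},\qquad\int f\,d\mu=0,\qquad f\in\Ec .
\end{equation}
Let $\Fc$ be spanned by the constants and by the eigenfunctions of the compression with eigenvalues greater than $\la$. Then $\dim\Fc\le k$, and
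\begin{equation}\label{neg}
\tb[g]:=(\Lb g,g)-\la\|g\|^2_{L_2(\mu)}\le0\qquad\text{for }g\perp\Fc .
\end{equation}

Next we choose stereographic coordinates in which all the moments needed below converge. The function
\[
\Phi(X)=1+\sum_{i=1}^m\Bigl(|f_i(X)|+\int\bigl|\log|X-Y|\bigr|\,|f_i(Y)|\,d\mu(Y)\Bigr)
\]
belongs to $L_2(\mu)$. Since $5/2<\Nb$, Fubini's theorem shows that $\int|X-O|^{-5/2}\Phi^2\,d\mu<\infty$ for almost every $O\in\Sp^{\Nb}$. Fix such a point. Let $x,y\in\R^{\Nb}$ be the images of $X,Y$ under the stereographic projection from $O$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, we have $|X-O|=2/\langle x\rangle$ and
\begin{equation}\label{stereo}
|X-Y|=\frac{2|x-y|}{\langle x\rangle\langle y\rangle},\qquad\int\langle x\rangle^{5/2}\Phi^2\,d\mu<\infty .
\end{equation}
In particular, $x_\nu f\in L_2(\mu)$ for $f\in\Ec$, and the double integrals below converge absolutely.

Suppose that $m>\Nb k+1$. Then some nonzero $f\in\Ec$ satisfies the linear conditions
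\begin{equation}\label{conditions}
x_\nu f\perp\Fc,\quad\nu=1,\dots,\Nb,\qquad\int|x|^2f\,d\mu=0,
\end{equation}
since there are at most $\Nb k+1$ of them. Regard $\sigma=f\mu$ as a signed measure on $\R^{\Nb}$. It annihilates $1$ and $|x|^2$. It also annihilates each $x_\nu$, because $1\in\Fc$. Hence
\begin{equation}\label{moments}
\int|x-y|^2\,d\sigma(y)=0\qquad\text{for all }x .
\end{equation}

Multiply the equation in \eqref{eig} by $|x|^2f$ and integrate. The constant disappears by \eqref{conditions}, and symmetrization gives
\[
\la\sum_\nu\|x_\nu f\|^2_{L_2(\mu)}=-\frac12\iint(|x|^2+|y|^2)\log|X-Y|\,d\sigma\,d\sigma .
\]
Subtract this from $\sum_\nu(\Lb(x_\nu f),x_\nu f)$ to obtain
\begin{equation}\label{commutator}
\sum_\nu\tb[x_\nu f]=\frac12\iint|x-y|^2\log|X-Y|\,d\sigma\,d\sigma
=\frac14\iint|x-y|^2\log|x-y|^2\,d\sigma\,d\sigma .
\end{equation}
The second equality follows from \eqref{stereo} and \eqref{moments}.

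The last integral is strictly positive. To see this, use the formula
\[
s\log s-s=\int_0^\infty\bigl(e^{-ts}-1+ts\,e^{-t}\bigr)\,t^{-2}\,dt,\qquad s\ge0,
\]
obtained by integrating $\log s=\int_0^\infty(e^{-t}-e^{-ts})\,t^{-1}dt$ in $s$. The same computation bounds the integral of the modulus of the integrand by $\int_0^s|\log s'|\,ds'$, which is $O(1+s^{5/4})$. So, by \eqref{stereo}, we may put $s=|x-y|^2$ and change the order of integration. The polynomial terms vanish by \eqref{moments} and $\sigma(\R^{\Nb})=0$. We are left with
\[
\sum_\nu\tb[x_\nu f]=\frac14\int_0^\infty t^{-2}\iint e^{-t|x-y|^2}\,d\sigma(x)\,d\sigma(y)\,dt>0,
\]
because the Gaussian has a positive Fourier transform and $\sigma\ne0$. But each term on the left is non-positive, by \eqref{neg} and \eqref{conditions}. This contradiction shows that $m\le\Nb k+1$.
\end{proof}

The restriction $\Nb\ge3$ was used only to choose the point $O$. For $\Nb=1,2$ the same proof applies to every measure whose support is not the whole sphere, with $O$ taken outside the support.

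\begin{thebibliography}{99}

\bibitem{Bec} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality. \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BH} P. B\'erard and B. Helffer, Upper bounds on eigenvalue multiplicities for spheres and plane domains revisited. arXiv:2202.06587.

\bibitem{Bes} G. Besson, Sur la multiplicit\'e de la premi\`ere valeur propre des surfaces riemanniennes. \emph{Ann. Inst. Fourier} 30 (1980), 109--128.

\bibitem{Can} Y. Canzani, On the multiplicity of eigenvalues of conformally covariant operators. arXiv:1207.0648.

\bibitem{CLZ} Z. Chen, C.-G. Long and S. Zhang, Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains. arXiv:2611.39408.

\bibitem{Cheng} S.-Y. Cheng, Eigenfunctions and nodal sets. \emph{Comment. Math. Helv.} 51 (1976), 43--55.

\bibitem{CdV} Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du Laplacien. \emph{Comment. Math. Helv.} 61 (1986), 254--270.

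\bibitem{GJMS} C.R. Graham, R. Jenne, L. Mason and G. Sparling, Conformally invariant powers of the Laplacian, I: Existence. \emph{J. London Math. Soc.} 46 (1992), 557--565.

\bibitem{GNY} A. Grigor'yan, Yu. Netrusov and S.-T. Yau, Eigenvalues of elliptic operators and geometric applications. \emph{Surveys in Differential Geometry} IX (2004), 147--217.

\bibitem{HS} E.M. Harrell and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators. \emph{Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

\bibitem{KKP} M. Karpukhin, G. Kokarev and I. Polterovich, Multiplicity bounds for Steklov eigenvalues on Riemannian surfaces. \emph{Ann. Inst. Fourier} 64 (2014), 2481--2502.

\bibitem{KarSh} M. Karuhanga and E. Shargorodsky, On negative eigenvalues of two-dimensional Schr\"odinger operators with singular potentials. \emph{J. Math. Phys.} 61 (2020), 051509.

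\bibitem{Kim} H.N. Kim, Extremal metrics of GJMS operators in critical dimensions. arXiv:2611.40137.

\bibitem{Kok} G. Kokarev, On multiplicity bounds for Schr\"odinger eigenvalues on Riemannian surfaces. arXiv:1310.2207.

\bibitem{Kor} N. Korevaar, Upper bounds for eigenvalues of conformal metrics. \emph{J. Differential Geom.} 37 (1993), 73--93.

\bibitem{LM} J.R. Lee and Yu. Makarychev, Eigenvalue multiplicity and volume growth. arXiv:0806.1745.

\bibitem{Lew} D.R. Lewis, Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63 (1978), 207--212.

\bibitem{Nad} N.S. Nadirashvili, Multiple eigenvalues of the Laplace operator. \emph{Math. USSR-Sb.} 61 (1988), 225--238.

\bibitem{PA} S. P\'erez-Ayala, Extremal metrics for the Paneitz operator on closed four-manifolds. \emph{J. Geom. Phys.} 182 (2022).

\bibitem{Roz} G. Rozenblum, Eigenvalues of singular measures and Connes noncommutative integration. arXiv:2103.02067.

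\bibitem{RSh} G. Rozenblum and E. Shargorodsky, Eigenvalue estimates and asymptotics for weighted pseudodifferential operators with singular measures in the critical case. arXiv:2011.14877.

\bibitem{See} R.T. Seeley, Complex powers of an elliptic operator. \emph{Proc. Sympos. Pure Math.} 10 (1967), 288--307.

\bibitem{Sol} M. Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator. \emph{Israel J. Math.} 86 (1994), 253--275.

\bibitem{Ste} E.M. Stein, \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{Tay} M.E. Taylor, \emph{Pseudodifferential Operators}. Princeton University Press, 1981.

\bibitem{Vin} D. Vinokurov, Maximizing higher eigenvalues in dimensions three and above. arXiv:2506.09328.

\end{thebibliography}

\end{document}
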